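# Steady-State Phases for Every String-Net Topological Order under Heralded Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which topological orders can persist as steady states of noisy, strictly local dynamics? For heralded noise, simulations have shown that the $\mathbb Z_2$ and $D_4$ orders can, through a mechanism that relies on their simple fusion rules. Here we prove that no restriction on the fusion rules is needed. We treat every Levin–Wen string-net, including the $S_3$ quantum double and the doubled Fibonacci model, and every finite-group gauge theory in $d\ge2$ dimensions. For each, we construct a translation-invariant, time-independent, finite-range Lindbladian whose only added memory is one erasure flag per cell. Its jumps erode the flagged region without splitting it, and regrow the quantum state one cell at a time. Below a nonzero noise threshold, the steady states are two-way connected to the ground states in time $O(\log L)$, and they store quantum information for a time exponential in the linear size $L$. For single-cell erasures at rate $\eta$ and correction at rate $\gamma$, matching upper and lower bounds give the lifetime $\gamma^{-1}(\gamma/\eta)^Le^{O(L)}$.

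## I. Introduction

The ground space of a topologically ordered Hamiltonian hides quantum information from all local probes [1,2]. In two dimensions this protection is lost in a thermal bath, which creates anyons and lets them wander around the system. Active error correction can remove the anyons, but it ordinarily hands the syndromes to a classical computer that sees the whole lattice [3]. To regard the protected state as a phase of matter, one needs the entire process, decoding included, to be generated by local dynamics.

Recent progress has come from two sides. Local decoders with provable thresholds are known for the Toric code [4] and for all translation-invariant topological Pauli stabilizer codes [5], with stretched-exponential lifetime guarantees. An autonomous two-dimensional memory has also been built from concatenated codes [6]. On the non-Abelian side, thresholds were obtained for non-cyclic anyon models with a hierarchical decoder [7], then for the $S_3$ double [8], and most recently for all string-nets under circuit-level noise [9]. The last of these uses a nonlocal classical decoder and guarantees a quasi-stretched-exponential lifetime.

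The work closest to ours is that of Chirame, Prem, Gopalakrishnan and Burnell [10]. They showed numerically that local Lindbladians stabilize $\mathbb Z_2$ and $D_4$ topological order when the noise is *heralded*, so that each potentially damaged site carries a flag. Their protocol moves non-Abelian anyons with Pauli operators and then removes the Abelian anyons left behind, which is possible because $D_4$ is nilpotent. They left open whether anything similar works for a non-nilpotent group such as $S_3$.

In this paper we prove that it does, and that it also works for theories such as doubled Fibonacci that come from no group. Our protocol never identifies or moves an anyon. It discards the contents of the flagged region and rebuilds the ground state from the boundary inward. To our knowledge, this is the first proof that a homogeneous local Lindbladian stabilizes non-Abelian topological order with a threshold. Like Ref. [10], and unlike Refs. [4–9], we require heralding. Under that assumption we remove the nonlocal decoder and the clock of Ref. [9], and we raise the lifetime to a true exponential whose exponent is sharp.

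Section II reviews the necessary concepts and states the theorem. Section III motivates the protocol using the Toric code. Section IV defines it in general and reduces it exactly to a classical process. Section V establishes the steady-state phase and discusses imperfections, and Sec. VI lists open questions. The appendices contain the probabilistic estimate and the treatment of gauge theories.

## II. Background and Summary of Main Results

### Background

A heralded error acts on a bounded set of sites and raises their flags. Erasure conversion makes such errors dominant on several hardware platforms [11].

We use two standard criteria for a steady-state phase. Two states are *two-way connected* if local Lindbladian evolution carries each close to the other in polylogarithmic time [12,13]. A family of Lindbladians is *uniform* if the steady states of each member relax rapidly to those of any other [14]. As in Ref. [10], a finite system eventually becomes completely flagged, so "steady" means stationary up to times exponential in $L$.

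Our construction combines three existing ideas.

- Flags can be eroded in a preferred direction [10]. This descends from Toom's rule [15] and is related to connectivity-preserving shrinking [16] and to the sweep decoder [17].
- In the entanglement bootstrap, local entropy identities allow a region to be enlarged by a local recovery map [18,19].
- The stability of eroding dynamics can be proved with Toom contours [15,20–23].

What is new is a single local rule that meets the needs of both the recovery maps and the contours, the resulting exact solution, and the bounds below.

### Main results

We group the degrees of freedom into cells of fixed size, which form a torus $(\mathbb Z/L)^d$ with $d\geq2$. Correction acts at each cell at rate $\gamma$. Heralded errors occur at a total rate of at most $\eta$ per cell, and each fits in a box of $(r+1)^d$ cells. Their rates may depend on position and time. We take $L>r+4$ and define

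$$
a=2^{2d+9}(d+1)^2(r+1)^{2d}\,(2^{d+4}d)^{d(r+1)},\qquad \zeta=\frac{a\eta}{\gamma},\qquad \kappa=\frac{\gamma\ln2}{3(d+1)},
$$

$$
\varepsilon_L(t)=2L^d\,(1+\gamma t/3)\,\zeta^{L/(r+1)} .\tag{1}
$$

**Theorem.** *Consider a string-net code, a finite-group gauge theory, or any other code satisfying condition (M) of Sec. IV A. Suppose $\zeta\le1/2$. Let $\rho(t)$ and $\rho'(t)$ evolve under Eq. (6) from the same code state $\psi$, with two choices of noise that obey the above bounds and coincide during $[t-s,t]$. Then, for every set of cells $X$,*

$$
\tfrac12\|\rho_X(t)-\rho'_X(t)\|_1\le 2|X|\,e^{-\kappa s}+\varepsilon_L(t).\tag{2}
$$

*The state $\psi$ may be entangled with a reference system, which may be included in both marginals.*

Different choices of the two noise processes in Eq. (2) give the memory lifetime, stationarity, two-way connectivity and uniformity (Sec. V B). The threshold $1/(2a)$ is independent of the topological order. It is also very conservative: $a=9\cdot2^{27}$ for $d=2$ and $r=0$. We have not optimized it, and it should not be read as an estimate of the actual threshold.

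## III. Warm-up: Regrowing the 2d Toric code

Consider the honeycomb Toric code, whose ground states are superpositions of closed loops. We record the state of each edge at both of its endpoints, so that all degrees of freedom live on vertices. We then three-color the plaquettes and group the six vertices of each red plaquette into a cell. The cells form a triangular lattice with neighbor vectors $\pm e_1,\pm e_2,\pm(e_1+e_2)$. Adjacent cells are joined by exactly one edge.

Suppose that cell $x$ is erased. Let $D$ be its erased neighbors and $B$ its intact neighbors. As we show in Sec. IV, an operation on $B$ can rebuild $x$, together with all its correlations with the other intact cells, whenever

$$
\Delta(x,D):=S(Bx)+S(Dx)-S(B)-S(D)\tag{3}
$$

vanishes. Here $S$ is the von Neumann entropy in the ground space.

For these regions, $S(X)=[n(X)-j(X)]\ln2$, where $n(X)$ counts cut edges and $j(X)$ counts boundary curves [24]. The edge terms always cancel in Eq. (3), because

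$$
n(Bx)-n(B)=|D|-|B|=n(D)-n(Dx).\tag{4}
$$

The topological terms cancel in two cases. If $B$ and $D$ are complementary arcs, all four regions are discs. If $D$ is empty, $B$ is an annulus while $Bx$ and $x$ are discs. When $D$ consists of two separate arcs, however, $\Delta=2\ln2$. Rebuilding $x$ would then cut the erased region in two, and the parts need not be separately neutral.

This suggests the following rule. We rebuild $x$ only when its three upper neighbors, $x+e_1$, $x+e_2$ and $x+e_1+e_2$, are intact. The sole remaining obstruction is $D=\{x-e_1,\,x-e_2\}$. We remove it by deliberately erasing $x-e_1-e_2$, which joins the two arcs. Nothing in this rule refers to the anyons of the Toric code.

## IV. Correction protocol for general topological order

### A. Codes and local recovery maps

Let $Q=\{0,1\}^d\setminus\{0\}$. The *upper* and *lower* neighbors of $x$ are $x+Q$ and $x-Q$. Together they form $N(x)$, and we write $N[x]=N(x)\cup\{x\}$. We order nearby cells coordinatewise. A set $D\subseteq x-Q$ is *admissible* if it is closed under coordinatewise minima; the empty set is admissible.

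Let $\sigma$ be the maximally mixed state on the code space. Our only assumption about the code is the following.

> **(M)** For every cell $x$ and every admissible $D$, with $B=N(x)\setminus D$, the state $\sigma$ has $\Delta(x,D)=0$.

These identities are instances of the entanglement bootstrap axioms A0 (for $D=\emptyset$) and A1 [18,19].

Every string-net satisfies (M) with the cells of Sec. III. Let the input unitary fusion category have quantum dimensions $d_k$, and put $\mathcal D^2=\sum_kd_k^2$. A disc or annulus inside a contractible part of the lattice has entropy [24,25]

$$
S(X)=\alpha\,n(X)-j(X)\ln\mathcal D^2,\qquad \alpha=-\sum_k\frac{d_k^2}{\mathcal D^2}\ln\frac{d_k}{\mathcal D^2}.
$$

For $d=2$, an admissible $D$ is either empty or a single arc, so both terms cancel exactly as in Sec. III. This covers all quantum doubles, all twisted quantum doubles and the doubled Fibonacci model. Appendix B verifies (M) for gauge theories in any $d\ge2$.

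**Lemma 1.** *Under (M), for each admissible $D$ there is a channel $\mathcal R_{x,D}$ from $B$ to $Bx$ such that $\mathcal R_{x,D}(\psi_{AB})=\psi_{ABx}$. This holds for every code state $\psi$ and every $A$ consisting of a reference system and cells outside $N[x]$.*

*Proof.* Let $\Psi$ be the maximally entangled state of the code and a reference; it purifies $\sigma$. First take $A$ to be everything outside $N[x]$. Purity gives $S(AB)=S(Dx)$ and $S(ABx)=S(D)$, so $I(A:x|B)_\Psi=\Delta(x,D)=0$.

A state with vanishing conditional mutual information is recovered exactly by the Petz map [26],

$$
\mathcal R_{x,D}(Y)=\sigma_{Bx}^{1/2}\big(\sigma_B^{-1/2}Y\sigma_B^{-1/2}\otimes\mathbb 1_x\big)\sigma_{Bx}^{1/2},\tag{5}
$$

extended to a channel in any way off the support of $\sigma_B$. Since $\Psi$ is the Choi state of the encoding, the identity extends to all code states. Tracing out part of $A$ commutes with the map, which gives the remaining cases. ∎

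### B. Noise model

We add one level $|e\rangle$ to each cell and call the cell *flagged* when it occupies that level. The channel $\mathcal E_K$ replaces every cell of $K$ by $|e\rangle$. For each cell $z$, the sets $K\subseteq z+\{0,\dots,r\}^d$ are erased at rates $\eta_{z,K}(t)$, with $\sum_K\eta_{z,K}(t)\le\eta$.

This also describes a system with separate flag bits, in which an arbitrary channel acts on $K$ and raises its flags. Our protocol never reads the contents of a flagged cell. Discarding those contents therefore maps such a system exactly onto the present model.

### C. Correction dynamics

The *sweep* $\mathcal S_x$ is a channel on $N[x]$. It first measures which of these cells are flagged. If $x$ is unflagged, it does nothing further. Otherwise it takes two steps.

1. **Fill.** Let $D$ be the closure of the set of flagged lower neighbors under coordinatewise minima. Erase every cell of $D$.
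2. **Regrow.** If no upper neighbor is flagged, discard $x$ and rebuild it with $\mathcal R_{x,D}$.

The complete evolution is

$$
\frac{d\rho}{dt}=\gamma\sum_x(\mathcal S_x-\mathrm{id})\rho+\sum_{z,K}\eta_{z,K}(t)\,(\mathcal E_K-\mathrm{id})\rho .\tag{6}
$$

This is a Lindblad equation whose jump operators are proportional to the Kraus operators of the channels. The correction term is time independent, and it is translation invariant whenever the code is. In two dimensions each sweep acts on seven cells.

### D. Exact reduction to the flags

Let $\Phi_x(F)$ be the flagged set that results from applying the sweep at $x$ to the flagged set $F$. Define a classical process $F_t$, starting from $F_0=\emptyset$, in which $F\to\Phi_x(F)$ at rate $\gamma$ and $F\to F\cup K$ at rate $\eta_{z,K}(t)$.

**Proposition 2.** *For any rates and any initial code state $\psi$,*

$$
\rho(t)=\sum_F\Pr[F_t=F]\;\mathcal E_F(\psi).\tag{7}
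$$

*Proof.* Noise and the fill step obey $\mathcal E_K\mathcal E_F(\psi)=\mathcal E_{F\cup K}(\psi)$. When the regrow step acts, the flagged part of $N[x]$ is exactly $D\cup\{x\}$. Apply Lemma 1, with $A$ the reference and all unflagged cells outside $N[x]$. The step then removes $x$ from $F$ and leaves a state of the same form. Hence $\mathcal S_x\mathcal E_F(\psi)=\mathcal E_{\Phi_x(F)}(\psi)$, and Eq. (6) acts on these states as the generator of $F_t$. ∎

The unflagged cells are thus always in precisely the state they would have without noise. In particular, whenever no flags remain, the state is exactly $\psi$. The protocol can fail to clear its flags, but it never makes an undetected logical error.

## V. The steady-state phase

### A. Dynamics of flags

Two properties of the sweep follow directly from its definition.

**(P1)** The map $\Phi_x$ is monotone: $F\subseteq F'$ implies $\Phi_x(F)\subseteq\Phi_x(F')$. It changes only cells of $N[x]$. The new status of such a cell $y$ depends only on cells $y'\geq y$ in $N[x]$.

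**(P2)** If the sweep newly flags $y$, then for each direction $i$ some previously flagged lower neighbor $y'$ of $x$ satisfies $y'\ge y$ and $y'_i=y_i$.

We place all noise models on one probability space. Each cell carries a Poisson sweep clock of rate $\gamma$ and an independent noise clock of rate $\eta$. When the noise clock at $z$ rings, an independent uniform random number selects $K$ with probability $\eta_{z,K}(t)/\eta$, and otherwise selects nothing. The flag processes $F_t$ and $F'_t$ of the Theorem use the same clocks and the same random numbers. They therefore undergo identical noise events during $[t-s,t]$.

**Proposition 3.** *If $\zeta\le1/2$, there is a random time $T$ such that, for every cell $y$,*

$$
\Pr[T\le t]\le\varepsilon_L(t),\qquad \Pr[\,y\in F_t\triangle F'_t,\ T>t\,]\le2e^{-\kappa s}.
$$

Roughly, $T$ is the first time that a cluster of flags spans the torus. The proof is in Appendix A.

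*Proof of the Theorem.* By Eq. (7), $\rho_X(t)$ is the average of $\mathcal E_{F_t\cap X}(\psi_X)$, and likewise for $\rho'_X(t)$. Their trace distance is at most $\Pr[F_t\cap X\ne F'_t\cap X]$. Proposition 3 and a union bound give Eq. (2). ∎

### B. Diagnostics of the phase

**Memory.** Run the noisy dynamics for time $t$, and then the correction alone for time $s$. Compare this with the noiseless evolution, which leaves $\psi$ fixed. Equation (2) gives

$$
\tfrac12\|\rho(t+s)-\psi\|_1\le2L^de^{-\kappa s}+\varepsilon_L(t+s).\tag{8}
$$

The Lindbladian is therefore its own decoder. It recovers the encoded state in time $O(\log L)$, even after storage for a time exponential in $L$.

**Stationarity.** For time-independent noise, compare with a system whose noise is switched on only at time $t-s$. This gives

$$
\tfrac12\|\rho_X(t)-\rho_X(s)\|_1\le2|X|e^{-\kappa s}+\varepsilon_L(t),\qquad s\le t.\tag{9}
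$$

Local observables become stationary in a time independent of $L$, and the whole state does so in time $O(\log L)$.

For our examples with homogeneous noise, the local marginals of $\sigma$ do not depend on $L$, and the law of $F_t\cap X$ converges as $L\to\infty$ [27]. Since $\varepsilon_L(t)\to0$, Eq. (9) shows that the infinite system converges at rate at least $\kappa$ to an exact steady state.

**Two-way connectivity and uniformity.** Take two time-independent noise models below threshold. Evolve with the first until the state is stationary, and then with the second for time $s$. Compare with a system that experiences only the second stage. By Eq. (2), the first steady state relaxes to the second at rate at least $\kappa$, up to the error $\varepsilon_L$, and the encoded state is unchanged. This is uniformity. Taking either model to be noiseless gives two-way connectivity with the pure ground state in time $O(\log L)$.

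### C. Sharpness of the lifetime and the absorbing phase

Let each cell be erased separately at rate $\eta\le\gamma$, so that $r=0$. For a nontrivial string-net or gauge theory, a straight row of $L$ cells supports a Hermitian Wilson loop $W$ that preserves the code and is not a scalar on it. A suitable unitary $e^{i\phi W}$ flips the relative sign of two of its eigenvectors. It thus maps a code state $\psi_+$ to an orthogonal code state $\psi_-$, and the two become identical once the row is erased.

Consider a time interval of length $1/\gamma$. With probability at least $(\eta/2e\gamma)^L$, every cell of the row is erased and none of their sweep clocks rings. The whole row is then flagged at once, and the two evolutions agree from that time onward. Disjoint intervals are independent, so

$$
\tfrac12\|\rho_+(t)-\rho_-(t)\|_1\le\exp\!\big[-\lfloor\gamma t\rfloor\,(\eta/2e\gamma)^L\big].
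$$

Together with Eq. (8), this bounds the lifetime below threshold, up to constant factors, by

$$
L^{-d}\Big(\frac{\gamma}{a\eta}\Big)^{L}\;\lesssim\;\gamma\,t_{\rm mem}\;\lesssim\;\Big(\frac{2e\gamma}{\eta}\Big)^{L}.\tag{10}
$$

The power of $\gamma/\eta$ is therefore exactly $L$, the number of cells in the row.

Strong noise instead produces an absorbing phase. Let $u(t)$ be the density of unflagged cells. A sweep can unflag $x$ only if $x+e_1$ is unflagged, so $\dot u\le(\gamma-\eta)u$. For $\eta>\gamma$, the flags fill the lattice at a rate independent of $L$.

### D. Imperfections and deformations

**Faulty correction.** Suppose each sweep fails with probability $p$, acting arbitrarily on $N[x]$ and flagging it. This is heralded noise with $r=2$. The Theorem applies with $\gamma\to(1-p)\gamma$, $\eta\to\eta+p\gamma$ and $r\to\max(r,2)$. There is thus also a threshold in $p$.

**Finite-depth circuits.** Suppose a code differs from one satisfying (M) by a finite-depth local circuit, possibly with ancillas. Use separate flag bits, conjugate the sweeps by the circuit, and let each herald flag all cells in the light cone of the error. In the original frame this only increases $r$ by a constant, so Eq. (8) still holds. This includes the usual lattice models with a single qudit per edge.

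**Approximate recovery.** Suppose only that $\Delta(x,D)\le\delta$. Replace Eq. (5) by the universal recovery map of Ref. [28], which depends only on $\sigma_{Bx}$ and has squared fidelity at least $e^{-I(A:x|B)}$. For the state $\Psi$ of Lemma 1, each sweep then introduces a trace-distance error of at most $\sqrt\delta$. These errors add along a history, so Eq. (8) holds for $\Psi$ with the extra term $\sqrt\delta\,\gamma L^d(t+s)$. This gives a long but finite lifetime whenever (M) nearly holds, as is expected for chiral phases with large cells. It does not give a threshold at fixed cell size.

**Imperfect heralding.** Unheralded errors at rate $\eta_u$ per cell add at most $\eta_uL^d(t+s)$ to Eq. (8). We claim no threshold against them.

## VI. Conclusions

We have proved that every string-net topological order, and every finite-group gauge theory in $d\ge2$, forms a steady-state phase under sufficiently weak heralded noise. This answers the question of Ref. [10] about non-nilpotent groups. It also gives rigorous versions, for a new protocol, of the exponential lifetime and logarithmic recovery time reported there for $D_4$. The fusion rules enter only through the local maps (5). The motion of the flags, and hence the threshold per cell, is the same for all theories in a given dimension.

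Several questions remain. Our proven threshold is far below the numerical thresholds of Ref. [10], and our jumps act on more qudits. Assessing the protocol in practice would require simulating the flags and compiling Eq. (5) into gates. By Eq. (7), one classical simulation would serve for every theory. We have not determined the order of the transition to the absorbing phase. Finally, our methods do not settle whether a homogeneous rule of comparable simplicity can tolerate unheralded noise, or can stabilize a chiral phase with a threshold.

## Appendix A: Contour estimate for the flags

Here we prove Proposition 3. The construction adapts Toom contours [15,20–23] to our rule. One additional path tracks the disagreement between two copies of the process.

### 1. Clusters

Let $\bar F_t$ use the same clocks as $F_t$ and $F'_t$, but flag the entire box $z+\{0,\dots,r\}^d$ at every noise ring. By (P1), $F_t\cup F'_t\subseteq\bar F_t$. A *cluster* is a connected component of $\bar F_t$.

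A sweep never splits a cluster. When it unflags $x$, the flagged neighbors of $x$ form the admissible set $D$. The minimum of a nonempty $D$ is adjacent to all its other elements, so any path through $x$ can be rerouted through $D$.

Ignore sweeps at unflagged cells and sweeps that delete an isolated flag. Every other ring produces one cluster, made of a connected *core* $Z$ and old clusters $C_1,\dots,C_m$, with $m\ge0$.

- For a noise ring, $Z$ is the box, and the $C_j$ are the clusters that overlap or touch it.
- For a sweep at $x$, $Z=\Phi_x(C)$, where $C$ is the cluster of $x$. The $C_j$ are the other clusters that touch $Z$.

For each $j$ we fix a *link*: a pair of equal or adjacent cells, one in $C_j$ and one in $Z$.

We measure coordinates by lifting clusters to $\mathbb Z^d$. A box has an obvious lift, a sweep acts on a lifted cluster by the same rule, and lifted pieces are glued along the links. Let $T$ be the first time at which a lifted cluster contains two points that differ by at least $L-1$ in some coordinate. Before $T$, each lift projects isomorphically, as a graph, onto its cluster. The lifts are thus well defined, up to translation, through time $T$.

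### 2. Construction of a contour

Fix a time $t\le T$ and a cluster at that time. In it we choose $d+2$ cells $u_c$, labeled by *colors* $c\in\{0,1,\dots,d,*\}$. For $1\le i\le d$, the cell $u_i$ minimizes the $i$th coordinate in the lifted cluster. The cells $u_0$ and $u_*$ are arbitrary. We call this collection the *root*.

From each $u_c$ we run a path of color $c$ backward in time. A set is *active* if it carries one path of each color. Paths stay in place until they reach the ring that produced their cluster, where we proceed as follows.

First, assign each path to a piece that contains it, preferring an old cluster to a noise box. Write $Z_j=Z\cup C_1\cup\dots\cup C_j$. For $j=m,\dots,1$, as long as $Z_j$ is active, divide it into $C_j$ and $Z_{j-1}$.

- If all paths lie on one side, only that side is active.
- Otherwise, place a *fork* on the $j$th link. For each color, the side that lacks it receives a new path starting at its end of the link. Both sides become active.

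A fork therefore emits one path of each color, and at least one path into each side.

If the core ends up active and is a noise box, all its paths terminate there, at a *sink*. If it is the core of a sweep at $x$, its paths pass into $C$ by the following rules.

- A path of color $i\in\{1,\dots,d\}$ at a newly flagged cell moves to the cell $y'$ supplied by (P2).
- A path of color $0$ or $*$ at a newly flagged cell moves to $x$.
- A path of color $0$ that was already at $x$ moves to a flagged upper neighbor. One exists because $x$ remained flagged.

All other paths stay in place. We allow one exception: at such a sweep, the $*$-path from the root may instead move to any cell of $C$ that is $\geq$ its present position.

Since $\bar F_0=\emptyset$, every path ends at a sink. We call the resulting object a *contour* and let $n$ be its number of sinks. It has four properties.

**(i)** No coordinate decreases along a path, and a path of color $i\in\{1,\dots,d\}$ keeps its $i$th coordinate fixed.

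**(ii)** The sinks are distinct noise rings, and at any time a cluster carries at most one path of each color. This holds because clusters never split, so different clusters have disjoint histories.

**(iii)** There are $n-1$ forks. The forks and sinks, joined by the paths that start at forks, form a connected graph. To see this, use induction forward in time on the part of the contour generated by an active set. A sink has the property, and a fork joins two such parts while sending a path into each.

**(iv)** If a $0$-path stays at one cell throughout a time interval, the sweep clock of that cell does not ring in the interval. Otherwise the third rule would have moved the path.

### 3. Size of a contour

Let $\ell_{c,i}\ge0$ be the total increase of coordinate $i$ along all paths of color $c$. By (i), $\ell_{i,i}=0$, so $\ell_{c,i}=\ell_{c,i}-\ell_{i,i}$.

Write this difference in terms of the endpoints of the paths. At a sink, the endpoints of colors $c$ and $i$ differ by at most $r$ in coordinate $i$. At a fork, their starting points differ by at most $1$. Hence

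$$
0\le\ell_{c,i}\le nr+(n-1)-\big[(u_c)_i-(u_i)_i\big].\tag{A1}
$$

The bracket is nonnegative by our choice of $u_i$. Thus the paths of any one color have total displacement at most $d(r+1)n$, measured in the $1$-norm.

Next, divide time into *slots* of length $\tau=3/\gamma$. The *duration* of a path is the number of slot boundaries it crosses. The root and each fork emit one path of each color, and each sink absorbs one. The total duration $M$ is therefore the same for every color.

### 4. Counting contours

**Lemma 4.** *Let $\theta=2^{-1/(d+1)}$ and $\zeta\le1/2$. Fix a cell and a slot. The probability that there is a contour with $u_0$ at that cell, its root in that slot, at least $n_0\ge1$ sinks, and a root $*$-path of duration at least $m_0$, is at most $2\zeta^{n_0}\theta^{m_0}$.*

*Proof.* Call a $0$-path, together with its two ends, a *block*. There are $n$ blocks. By (iii), they are joined into a tree by $n-1$ paths of other colors, none of which starts at the root. We record three kinds of data.

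1. **The tree.** Each block has $2(d+1)$ ports, one for each nonzero color at each end. List the blocks in breadth-first order from the root. The colored tree is determined by which ports lead to a new block. This leaves at most $\binom{2(d+1)n}{n-1}\le[2e(d+1)]^n$ possibilities.

2. **Each $0$-path.** We record its duration $m$, its displacement in each of the $m+1$ slots that it visits, and the position of its end within the noise box. The last has $(r+1)^d$ choices.

3. **Each tree path.** We record its duration and total displacement. We also record its starting point relative to that of the $0$-path from the same fork, and the position of its end within the box. These offsets have at most $2^{d+1}(r+1)^d$ choices.

The record determines the cell and slot of every sink's noise ring. It also determines the position of each $0$-path at every slot boundary.

Call a slot of a $0$-path *silent* if it is neither the first nor the last, and the displacement in it is zero. By (i) and (iv), the corresponding sweep clock does not ring in a silent slot. By (ii), different silent slots refer to different cell–slot pairs on the torus.

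A given cell and slot contain at least $j$ noise rings with probability at most $(\eta\tau)^j$. All clocks are independent. A record with $k$ silent slots is therefore realized with probability at most

$$
(3\eta/\gamma)^n\,e^{-3k}.\tag{A2}
$$

To sum over records, we use the constraints of Sec. A3. Let $m$ and $v$ denote the duration and total displacement of a path. Every record that arises from one of the contours in the lemma satisfies

$$
1\le\theta^{m_0}\,(2^{d+4}d)^{d(r+1)n}\prod_{0\text{-paths}}2^m(8d)^{-|v|}\prod_{\text{tree paths}}\theta^m2^{-|v|}.\tag{A3}
$$

Indeed, the $0$-paths have total displacement at most $d(r+1)n$, and the tree paths at most $d+1$ times that. Also, $m_0$ plus the total duration of the tree paths is at most $(d+1)M$, while $\theta^{d+1}=1/2$.

We multiply (A2) by the right side of (A3) and then sum without constraints. For one slot of a $0$-path,

$$
\sum_{v\in\mathbb N^d}(8d)^{-|v|}=(1-1/8d)^{-d}\le 8/7 .
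$$

A slot that is neither first nor last contributes at most $e^{-3}+1/7<1/4$. Each $0$-path thus contributes at most

$$
(r+1)^d\Big[\frac87+\frac{64}{49}\sum_{m\ge1}2^m4^{1-m}\Big]<7(r+1)^d .
$$

Each tree path contributes at most

$$
2^{d+1}(r+1)^d\,\frac{2^d}{1-\theta}\le2^{2d+2}(d+1)(r+1)^d,
$$

where we used $1-\theta\ge1/[2(d+1)]$. Collecting factors, contours with $n$ sinks have total probability at most

$$
\theta^{m_0}\Big[84e\cdot2^{2d+1}(d+1)^2(r+1)^{2d}(2^{d+4}d)^{d(r+1)}\frac\eta\gamma\Big]^n\le\theta^{m_0}\zeta^n ,
$$

since $84e<2^8$. Summing over $n\ge n_0$ proves the lemma. ∎

### 5. Proof of Proposition 3

At time $T$, some lifted cluster has width at least $L-1$ in a direction $i$. Choose $u_0$ to maximize that coordinate. Equation (A1) with $c=0$ gives $n\ge L/(r+1)$. There are $L^d$ choices of cell, and at most $1+\gamma t/3$ slots up to time $t$. Lemma 4 with $m_0=0$ therefore gives $\Pr[T\le t]\le\varepsilon_L(t)$.

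Now suppose that $T>t$ and $y\in F_t\triangle F'_t$. We trace this disagreement backward through $[t-s,t]$. Noise rings in that interval add the same set to both processes, so they cannot create a disagreement.

Suppose a sweep at $x$ creates the disagreement at the current cell. Then $x$ was flagged in at least one process, and hence in $\bar F$. By (P1), the processes already disagreed at a cell of $N[x]$ that is $\ge$ the current cell. That cell belongs to the cluster $C$ of $x$, and we move to it.

Choose $u_0=u_*=y$, and let the root $*$-path follow this trajectory. Its moves are among those allowed in Sec. A2. It cannot end at a sink during $[t-s,t]$, because just before each noise ring its cell already belongs to an old cluster. Its duration is therefore at least $\lfloor s/\tau\rfloor$.

By Lemma 4 with $n_0=1$, the probability is at most $2\zeta\,\theta^{\lfloor s/\tau\rfloor}\le2e^{-\kappa s}$. ∎

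## Appendix B: Gauge theories in any dimension

Here we verify (M) for a finite gauge group $G$ and any $d\ge2$.

Our adjacency graph is the edge graph of the Freudenthal triangulation. Its dual is a tiling by polytopes $P_x$, which are hexagons for $d=2$ and truncated octahedra for $d=3$. A collection of polytopes meets exactly when their labels are mutually adjacent.

Place a $G$-valued gauge field on the edges of this tiling, and let cell $x$ hold a copy of the label of every edge of $P_x$. The code consists of gauge-invariant superpositions of flat fields in which all copies agree. This is the quantum double ground space [1] with its edge labels copied.

The union of the polytopes in $N[x]$ is contractible, since its nerve is a cone with apex $x$. Every flat field on it thus has the form $g_{uv}=h_uh_v^{-1}$. For $X\subseteq N[x]$, let $\nu(X)$ count the tiling vertices on the surface $\partial X$ that separates $X$ from its complement.

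**Connected regions.** Suppose that $X$ and its complement in $\mathbb Z^d$ are both connected. Then $\partial X$ is connected, by the Mayer–Vietoris sequence and $H_1(\mathbb R^d)=0$.

The labels on $\partial X$ are stored on both sides, so the reduced state on $X$ is block diagonal in them. Gauge invariance makes them uniformly distributed over the $|G|^{\nu(X)-1}$ pure-gauge configurations. Given these labels, $h$ is fixed on $\partial X$ up to a constant right factor. Any two compatible fields on $X$ thus differ by gauge transformations at interior vertices, which change nothing stored outside $X$. Each block is therefore pure, and

$$
S(X)=[\nu(X)-1]\ln|G|.\tag{B1}
$$

**The case $D\ne\emptyset$.** We check that Eq. (B1) applies to all four regions in Eq. (3).

The set $D$ is connected through its minimum, and $Bx$ and $Dx$ are connected through $x$. For $B$, write $\mathbf 1=(1,\dots,1)$. It contains $x+Q$, which is connected through $x+\mathbf 1$. A lower neighbor $x-q$ with $q\neq\mathbf 1$ is adjacent to $x+\mathbf 1-q\in x+Q$. If $x-\mathbf 1\in B$, admissibility forces some $x-e_i$ to lie in $B$, and these two cells are adjacent. So $B$ is connected.

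The four complements are connected as well. The exterior of $N[x]$ is connected, every neighbor of $x$ touches it, and $x$ touches both $B$ and $D$.

A vertex outside $P_x$ contributes equally to $\nu(Bx)$ and $\nu(B)$, and equally to $\nu(Dx)$ and $\nu(D)$. A vertex of $P_x$ is counted in $\nu(Bx)$ and $\nu(D)$ exactly when it touches $D$. It is counted in $\nu(Dx)$ and $\nu(B)$ exactly when it touches $B$. All contributions cancel, so $\Delta(x,D)=0$.

**The case $D=\emptyset$.** Now $\partial B$ has two components, $\partial P_x$ and $\partial(Bx)$. The boundary labels are uniform over $|G|^{\nu(B)-2}$ configurations, and $\nu(B)=\nu(Bx)+\nu(x)$.

Compatible fields on $B$ may also differ by $h_v\to h_vk$ on all vertices of $P_x$, for some $k\in G$. This gauge transformation fixes every label of $P_x$ and changes only labels stored entirely in $B$. Each block is again pure. Hence $S(B)=[\nu(B)-2]\ln|G|=S(Bx)+S(x)$, and $\Delta(x,\emptyset)=0$. ∎
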